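# Commutative algebras and tube realizations of quadrics of arbitrary codimension

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification: 32V30, 32V40, 13E10.*

**ABSTRACT:** We determine the local tube realizations of all non-degenerate CR-quadrics, with no restriction on codimension or signature. Each realization is given by an equation $\pi(\exp x)=0$ in a commutative associative algebra over the centroid of the Levi form. Two realizations are affinely equivalent precisely when their algebras are isotopic. Isotopy reduces to isomorphy in codimension at most two, and this bound is sharp.

## 1. Introduction

Let $F$ be a real-analytic submanifold of a finite-dimensional real vector space $V$. The *tube* with base $F$ is the CR-manifold
$$T_F=\{x\in V^{\mathbb C}:x+\bar x\in F\}.$$
Tubes, or germs of tubes, are called affinely equivalent if their bases are. Affine equivalence implies CR-equivalence, but not conversely. One therefore asks for all *local tube realizations* of a given CR-manifold, that is, for all tube germs that are CR-equivalent to one of its germs.

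For hyperquadrics this problem was solved by Fels and Kaup [FK2]. Their main theorem translates a conjugacy problem for abelian subalgebras of $\mathfrak{su}(p,q)$ and $\mathfrak{sl}(m,\mathbb C)$ into the isomorphism problem for commutative nilpotent algebras with one-dimensional annihilator. Here we solve the problem for every quadric
$$Q=\{(z,w)\in\mathbb C^n\times\mathbb C^k:\ w+\bar w+h(z,z)=0\},\qquad n,k\ge1,$$
whose vector-valued hermitian form $h$ is *non-degenerate*: it has zero kernel and its values span the target. For $k>1$ these quadrics have continuous moduli. The Lie algebra $\mathfrak{hol}(Q)$ is in general not semisimple, and it may contain vector fields of degree greater than two [M]. So the structure theory used in [FK2] is not available.

Let $U,W$ be real vector spaces of dimensions $n,k$, and let $q:U\times U\to W$ be symmetric, bilinear and non-degenerate in the above sense. Put $V=U\oplus W$, and let $Q_q\subset V^{\mathbb C}$ be the quadric with $h(z,z)=q(z,\bar z)$. We write
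$$q_u=q(u,\cdot),\qquad \mathcal N=\{q_u:u\in U\},\qquad B=\{\beta\in\operatorname{End}(W):\beta\circ\mathcal N\subset\mathcal N\}.$$
The commutative algebra $B$ is the *centroid* of $q$. On $E=B\oplus U\oplus W$ we have the $W$-valued form
$$\langle\beta+u+w,\ \beta'+u'+w'\rangle=\beta w'+q(u,u')+\beta'w$$
and the projection $\pi:E\to W$ with kernel $H=B\oplus U$.

A **$q$-algebra** $A$ is a commutative associative product on $E$ with unit $1\in B$ and $\pi(xy)=\langle x,y\rangle$. Two $q$-algebras are *isomorphic* if there is an algebra isomorphism between them that preserves $H$. To $A$ we attach
$$F_A=\{x\in V:\pi(\exp x)=0\},\qquad T_A=T_{F_A}.$$

We shall see that $A$ is determined up to isomorphism by the polynomial map
$$p_A(u)=\pi\big((1+u)(u-q(u,u))^2\big),\qquad u\in U,$$
which has degree at most five. For a linear map $\lambda:W\to U$ put $\lambda_u=q_u\circ\lambda\in\operatorname{End}(W)$, and consider the vector space
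$$\Lambda=\{\lambda:\ \lambda_u\circ q_u\in\mathcal N\text{ for all }u\in U\}.$$
For every $\lambda\in\Lambda$ there is a $q$-algebra $A^\lambda$ with
$$p_{A^\lambda}(u)=\pi\big((1+u)\tilde u^2\big)-\lambda_u\pi(\tilde u^2),\qquad \tilde u=u-\lambda q(u,u)-q(u,u),\tag{1.1}$$
the products being taken in $A$. We call a $q$-algebra *isotopic* to $A$ if it is isomorphic to some $A^\lambda$.

**Theorem 1.1.** *A non-degenerate quadric has a local tube realization if and only if it is linearly equivalent to some $Q_q$. The form $q$ is then unique up to $\mathrm{GL}(U)\times\mathrm{GL}(W)$, and the following holds.*

(i) *For every $q$-algebra $A$ the tube $T_A$ is a closed submanifold that is everywhere locally CR-equivalent to $Q_q$. Its connected components are translates of each other.*

(ii) *Every local tube realization of $Q_q$ is affinely equivalent to a germ $(T_A,0)$.*

(iii) *The germs $(T_A,0)$ and $(T_{A'},0)$ are affinely equivalent if and only if $A$ and $A'$ are isotopic.*

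(iv) *If $k\le2$, isotopic $q$-algebras are isomorphic. For every $k\ge3$ there exist a form $q$ and two isotopic $q$-algebras that are not even isomorphic as abstract algebras.*

The corresponding classification of closed tubes without base point is Theorem 6.4. For $k=1$ it gives back the classification of [FK2]. In higher codimension, annihilators of every dimension occur. As for $k=1$, the result is a reduction to commutative algebra and not a list.

The main point is (ii). We first derive a differential equation for the base and then show that its integrability condition forces an associative law. One consequence is that, in every codimension, a tube realization of a quadric is determined by the 5-jet of its base.

Section 2 discusses earlier work and Section 3 fixes the algebraic framework. The tubes $T_A$ are studied in Section 4. Section 5 proves that there are no others, and Section 6 solves the equivalence problem. Examples follow in Section 7. Two purely algebraic results, among them the associativity theorem, are proved in the Appendix.

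## 2. Preliminaries

The tube realizations of the sphere were found by Dadok and Yang [DY]. Hyperquadrics with one or two minus signs in the Levi form were treated by Isaev and Mishchenko [IM] and by Isaev, see [I1], [I2]. These authors use differential equations derived from Chern–Moser theory. Our system (5.2) is a higher-codimensional counterpart, obtained without curvature theory.

The equation $\pi(\exp x)=0$ goes back to [FK2]. In [FIKK] it is used with complex Gorenstein algebras, which produces tube realizations of a particular quadric of codimension two. In [FK3] its affine homogeneity is studied for nilpotent algebras with arbitrary annihilator. To our knowledge, it has not been shown before that equations of this type exhaust the tube realizations of a general quadric with $k>1$.

Quadrics defined over commutative algebras occur in [ES] and [B], and the centroid of a bilinear map is a standard invariant [My]. The passage from commuting operators with a cyclic vector to an algebra is that of [KL] and [HT]. The square root arguments below are variants of polar decomposition.

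All manifolds and CR-maps are real-analytic. We use two results from [FK1], numbered as in the arXiv version.

**(F1)** [FK1, Lemma 2.2]. If $M$ is a connected, generic, minimal CR-submanifold of a complex manifold $Z$ and $Y\subset Z$ is a closed complex-analytic subset, then $M\setminus Y$ is connected.

**(F2)** [FK1, Proposition 4.1]. Let $(M,a)$ be a holomorphically non-degenerate generic germ in $Z$. Assign to each tube realization its Lie algebra of translations. This gives a bijection from affine equivalence classes of realizations to $\operatorname{Aut}(M,a)$-conjugacy classes of abelian subalgebras of $\mathfrak{hol}(M,a)$ whose complexification spans $T_aZ$.

Both apply to non-degenerate quadrics. Quadrics are homogeneous, so we may always work at the origin.

**Lemma 2.1.** *Let $p,p'$ be $W$-valued symmetric bilinear forms on real vector spaces $X,X'$. Let $C:X'^{\mathbb C}\to X^{\mathbb C}$ be an isometry of their hermitian extensions. Then there is a real isometry $C_0:X'\to X$ with $C_0x=Cx$ whenever $x$ and $Cx$ are both real.*

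*Proof.* The operator $g=\bar CC^{-1}$ is unitary and satisfies $\bar g=g^{-1}$. Choose a small real $\theta$ such that $e^{-2i\theta}g$ has no negative real eigenvalue, and let $r$ be its principal square root.

There is a real polynomial $\psi$ with $r=\psi(e^{-2i\theta}g)$ and $r^{-1}=\psi(e^{2i\theta}g^{-1})$. Hence $r$ is unitary and $\bar r=r^{-1}$. It follows that $C_0=e^{i\theta}rC$ is real. If $x$ and $Cx$ are real, then $gCx=Cx$, so $rCx=e^{-i\theta}Cx$. ∎

## 3. The algebraic setup

**3.1. The centroid.** The rule $q(\beta u,v)=\beta q(u,v)$ defines an action of $B$ on $U$, and $q(\beta u,v)=q(u,\beta v)$ by symmetry. Therefore
$$\beta\beta'q(u,v)=q(\beta'u,\beta v)=\beta'\beta q(u,v),$$
so $B$ is commutative.

Thus $E$ is a $B$-module, and $\langle\cdot,\cdot\rangle$ is $B$-bilinear and non-degenerate. Every selfadjoint operator $L$ on $E$ is $B$-linear, since $\langle L\beta x,y\rangle=\beta\langle x,Ly\rangle=\langle\beta Lx,y\rangle$. In particular, multiplication by $\beta\in B$ in a $q$-algebra agrees with the module structure.

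We write $x_B,x_U,x_W$ and $x_V=x_U+x_W$ for the components of $x\in E$. We extend $q$ to $V$ by $q(a,b)=q(a_U,b_U)$, and put
$$\rho(a,b)=\langle1+a,1+b\rangle=a_W+b_W+q(a,b).$$
Then $Q_q=\{a\in V^{\mathbb C}:\rho(a,\bar a)=0\}$.

**3.2. Isomorphisms.** In every $q$-algebra $A$,
$$B=H^\perp=\{x:xH\subset H\},\qquad \{x\in E:\exp x\in H\}=B+F_A .$$
So an isomorphism $A'\to A$ of $q$-algebras preserves $B$. It induces on $V\cong E/B$ a linear map that carries $F_{A'}$ onto $F_A$.

Suppose that $\gamma\in\mathrm{GL}(E)$ satisfies $\gamma1=1$ and $\langle\gamma x,\gamma y\rangle=D\langle x,y\rangle$ for some $D\in\mathrm{GL}(W)$. Then transporting the product of a $q$-algebra along $\gamma$ gives an isomorphic $q$-algebra.

For every $q$ at least one $q$-algebra exists, namely the one with $ab=q(a,b)$ for $a,b\in V$. Its base is the paraboloid $w=-\frac12q(u,u)$.

**3.3. Admissible products.** A symmetric bilinear map $V\times V\to U$, $(a,b)\mapsto a\cdot b$, is called *admissible* if
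$$q(a\cdot u,v)=q(u,a\cdot v)\qquad(a\in V,\ u,v\in U).$$
For $z,u\in U$ put $\check u=u-q(z,u)\in V$. The dependence on $z$ is suppressed in the notation. To an admissible product we attach
$$P(z)(u,v)=q(u,v)+q(z,\check u\cdot\check v),\tag{3.1}$$
a polynomial of degree at most three in $z$.

Every $q$-algebra gives the admissible product $a\cdot b=(ab)_U$. Its polynomial is
$$P_A(z)(u,v)=\pi\big((1+z)\check u\check v\big),\qquad\text{and}\qquad p_A(z)=P_A(z)(z,z).$$

For linear $\lambda:W\to U$ we write $s_\lambda(u+w)=u+\lambda w+w$.

## 4. The tubes $T_A$

Fix a $q$-algebra $A$. For small $x\in V^{\mathbb C}$ there is a unique decomposition
$$\exp x=\beta(x)\big(1+\phi(x)\big),\qquad \beta(x)\in(B^{\mathbb C})^\times,\quad\phi(x)\in V^{\mathbb C}.$$
The map $\phi$ has real Taylor coefficients, and
$$\phi(x)=x+\tfrac12(x^2)_V+\cdots,\qquad \pi(\exp(x+y))=\beta(x)\beta(y)\,\rho(\phi(x),\phi(y)).\tag{4.1}$$
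Taking $y=\bar x$ shows that $\phi$ maps $(T_A,0)$ onto $(Q_q,0)$.

**Proposition 4.1.** *The set $F_A$ is a closed submanifold of codimension $k$, and its components are translates of each other. For every $x\in F_A$ there are a $q$-algebra $A_x$ and an algebra isomorphism $\gamma:A\to A_x$ with $\gamma(\exp(-x)H)=H$. The germs $(F_A,x)$ and $(F_{A_x},0)$ are affinely equivalent.*

*Proof.* At $x\in F_A$ the derivative $a\mapsto\pi(\exp(x)a)$ is surjective on $E$ and vanishes on $B$. So it is surjective on $V$, and $F_A$ is a submanifold.

Every unit of $A^{\mathbb C}$ has the form $y=\exp(\beta+x)$ with $\beta\in B^{\mathbb C}$ and $x\in V^{\mathbb C}$. The holomorphic function $a\mapsto\det(y\exp(ia))_B$ on $V^{\mathbb C}$ does not vanish at $a=ix$. Hence
$$(y\exp(ia))_B\ \text{ is invertible for a dense set of }a\in V.\tag{4.2}$$

Let $Y=\{y\in(A^{\mathbb C})^\times:\pi(y\bar y)=0\}$. By (4.2), the elements with invertible $B$-component are dense in $Y$. They form a space homeomorphic to
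$$(B^{\mathbb C})^\times\times\{a\in Q_q:1+a\text{ is a unit}\},$$
which is connected by (F1). So $Y$ is connected. The kernel of the covering homomorphism $\exp:A^{\mathbb C}\to(A^{\mathbb C})^\times$ therefore permutes transitively the components of
$$\exp^{-1}(Y)=\{x:x+\bar x\in B+F_A\}.$$
It acts by translations, which proves the first assertion.

Now let $x\in F_A$ and $e=\exp(x/2)$. By (4.2) we can write $e\exp(ia)=\beta_0(1+z+w)$ with $a\in V$, $\beta_0$ invertible and $z+w\in Q_q$. The following maps of $E^{\mathbb C}$ preserve $\langle y,\bar y\rangle$:
$$\beta+u+v\mapsto\beta_0\beta+u+\bar\beta_0^{-1}v,$$
$$\beta+u+v\mapsto\beta+(u+\beta z)+(v+\beta w-q(u,\bar z)),$$
and multiplication by $\exp(-ia)$. Applied in this order they send $1$ to $e$. Lemma 2.1 gives a real isometry $C_0$ of $E$ with $C_01=e$.

The map $\gamma(y)=C_0^{-1}(ey)$ satisfies $\gamma1=1$ and $\langle\gamma y,\gamma y'\rangle=\pi(\exp(x)yy')$. Transporting the product along $\gamma$ gives the required $q$-algebra $A_x$. By 3.2 we have $\gamma(B)=B$, and the induced map on $E/B$ takes $F_A-x$ onto $F_{A_x}$. ∎

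Together with (4.1) this proves Theorem 1.1(i).

## 5. Normal forms for equations

A germ $F\subset V$ at $0$ is called a *$q$-graph* if it is given by $w=f(u)$ with $f(u)=-\frac12q(u,u)+O(|u|^3)$. A $q$-graph is in *normal position* if there is a real formal power series $\phi(x)=x+O(|x|^2)$ with
$$\rho(\phi(x),\phi(y))=0\quad\text{on}\quad\{x+y\in F\}.\tag{5.1}$$
By (4.1), the germ of $F_A$ is in normal position.

**Lemma 5.1.** *Suppose that $(T_F,0)$ is CR-equivalent to $(Q,0)$ for a non-degenerate quadric $Q$. Write $F$ as a $q$-graph over $U=T_0F$, using any complement $W$. Then $q$ is non-degenerate, $Q$ is linearly equivalent to $Q_q$, and $s_\lambda(F)$ is in normal position for some $\lambda:W\to U$.*

*Proof.* Give $z$ weight one and $w$ weight two. The map $\Phi_0(z,w)=(z,w+\frac12q(z,z))$ takes $T_F$ to a manifold with equation
$$w+\bar w+q(z,\bar z)=O(|z|^3).$$
Let $G$ be a local biholomorphism from this manifold to $Q$ fixing the origin. Comparing terms of weight one and two gives $G=(Cz+\cdots,\,Dw+\cdots)$, where the omitted terms have weights at least two and three respectively. Here $C,D$ are invertible, $D$ is real, and $h(Cz,Cz)=Dq(z,\bar z)$. This proves the first two claims. We may now assume $Q=Q_q$, $C=\mathrm{id}$ and $D=\mathrm{id}$.

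Put $\Phi=G\circ\Phi_0$, and let a bar denote conjugation of Taylor coefficients. Complexification gives $\rho(\Phi(x),\bar\Phi(y))=0$ on $\{x+y\in F\}$. By symmetry in $x,y$, also $\rho(\bar\Phi(x),\Phi(y))=0$ there. So for
$$g=\bar\Phi\circ\Phi^{-1}=\bar G\circ G^{-1}$$
the map $g\times g^{-1}$ preserves $\{\rho=0\}$, and $\bar g=g^{-1}$.

The operator $g^*-1$ raises the weight of formal power series. Hence the binomial series defines a formal one-parameter group $g^t$, whose Taylor coefficients are polynomials in $t$. The map $g^t\times g^{-t}$ preserves $\{\rho=0\}$, and $\overline{g^t}=g^{-t}$. Both statements hold for integers $t$ and therefore for all real $t$.

Consequently
$$\phi=g^{1/2}\circ\Phi=g^{-1/2}\circ\bar\Phi$$
is real and satisfies (5.1). Its linear part has the form $s_\lambda$. The series $\phi\circ s_\lambda^{-1}$ shows that $s_\lambda(F)$ is in normal position. ∎

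If $Q=Q_{q'}$, Lemma 2.1 shows that $q$ and $q'$ are equivalent under $\mathrm{GL}(U)\times\mathrm{GL}(W)$. This proves the opening assertions of Theorem 1.1. Part (ii) follows from Lemma 5.1 and the next result.

**Theorem 5.2.** *For a $q$-graph $F$ the following conditions are equivalent.*

(a) *$F$ is in normal position.*

(b) *There are an admissible product, with polynomial $P$, and a $U$-valued function $z=z(u)$ such that*
$$f'(u)=-q_z,\qquad f''(u)=-P(z).\tag{5.2}$$

(c) *$F$ is the germ of $F_A$ for some $q$-algebra $A$.*

*In this case $P=P_A$, and $F$ and $P$ determine each other.*

*Proof.* (c)⇒(a) has already been noted.

(a)⇒(b). Write $\phi=Z+\Psi$ with $Z$ taking values in $U$ and $\Psi$ in $W$. Put
$$a\cdot b=Z''(0)(a,b),\qquad s=u+f(u),\qquad z=Z(s).$$
Condition (5.1) reads
$$\Psi(s-y)+\Psi(y)+q(Z(s-y),Z(y))=0 .$$
Its terms of order $0$, $1$ and $2$ in $y$ give, for $a,b\in V$,
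$$\Psi(s)=0,\qquad \Psi'(s)a=a_W+q(z,a),\tag{5.3}$$
$$\Psi''(s)(a,b)+\Psi''(0)(a,b)-q(Z'(s)a,b)-q(Z'(s)b,a)+q(z,a\cdot b)=0.\tag{5.4}$$

At $u=0$, equation (5.4) gives $\Psi''(0)=q$. Differentiating the first equation of (5.3) gives $f'(u)=-q_z$. In particular $z(u)$ converges, and the derivative of $s$ in the direction $v\in U$ is $\check v$. Differentiating the second equation gives
$$\Psi''(s)(a,\check v)=q(Z'(s)\check v,a).$$
Substitute this into (5.4) with $b=\check v$. The result is
$$q(Z'(s)a,v)=q(a,v)+q(z,a\cdot\check v).$$
The terms linear in $u$ say that the product is admissible. Taking $a=\check t$ with $t\in U$ gives $q(z'(u)t,v)=P(z)(t,v)$, which is the second equation of (5.2). For $F=F_A$, formula (4.1) shows that this argument yields $P=P_A$.

If (5.2) holds, then $z(0)=0$ and $z'(0)=\mathrm{id}$. So $z$ is a local coordinate and $f$ determines $P$. Conversely, $P$ determines the Taylor series of $f$ recursively through (5.2).

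(b)⇒(c). For $v\in U$, express $z'(u)v$ as a function $X_v(z)$ of $z$. Then
$$P(z)(v,t)=q(X_v(z),t).$$
The derivative of $P(z)(v,t)$ in the direction $X_a(z)$, $a\in U$, equals $-f'''(u)(a,v,t)$, so it is symmetric in $a,v,t$. These are the hypotheses of Theorem 8.1; they are polynomial in $z$, so they hold for all $z$. That theorem provides a $q$-algebra with $P_A=P$. Hence $F=F_A$ as germs. ∎

## 6. Classification up to affine equivalence

**Lemma 6.1.** *Two $q$-algebras $A,A'$ with $p_A=p_{A'}$ are isomorphic.*

*Proof.* The homogeneous parts of $p_A(z)$ of degrees three, four and five are
$$\pi(z^3),\qquad -2(z^2)_B\,q(z,z),\qquad \pi\big(z\,q(z,z)^2\big).$$
The first determines $(uv)_U$ for $u,v\in U$. So the difference $\delta(u,v)$ between the products of $u$ and $v$ in $A'$ and in $A$ lies in $B$.

The first two parts determine $\pi(z^4)=\langle z^2,z^2\rangle$. Polarization gives
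$$\delta(a,b)q(c,d)+\delta(c,d)q(a,b)=0\qquad(a,b,c,d\in U).$$
Since $B$ acts faithfully on $W$, we get $\delta=\delta_0\circ q$ for a linear map $\delta_0:W\to B$ with $\delta_0(w)w'+\delta_0(w')w=0$.

Thus $x\mapsto x+\delta_0(x_W)$ is an isometry of $E$ that fixes $H$ pointwise and induces the identity on $E/B$. Transporting $A$ along it does not change $F_A$, and so does not change $p_A$. We may therefore assume that the two products agree on $U\times U$.

For $a\in U$ and $x,y\in E$, let $\Delta(a,x,y)$ be the difference of the values of $\pi(axy)$ in the two algebras. It vanishes if $x$ or $y$ lies in $H$. Hence
$$\Delta(a,q(b,c),q(d,e))=\Delta(a,bc,de)$$
is symmetric in all five variables. It vanishes on the diagonal because the parts of degree five agree. So $\Delta=0$, and every $a\in U$ has the same multiplication operator in both algebras. As $B$ and $U$ generate the algebras, the products coincide. ∎

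**Lemma 6.2.** *Let $\lambda:W\to U$ be linear. The germ $s_\lambda^{-1}(F_A)$ is in normal position if and only if $\lambda\in\Lambda$. In this case it is the germ of $F_{A^\lambda}$ for a $q$-algebra $A^\lambda$ satisfying (1.1).*

*Proof.* By (5.2), the tangent space of $F_A$ at the point with parameter $z$ is the kernel of $\ell_z(a)=a_W+q(z,a)$. We have
$$\ell_z\circ s_\lambda\,(u+w)=(1+\lambda_z)w+q_zu .$$
So the corresponding tangent space of $s_\lambda^{-1}(F_A)$ is the graph of
$$-(1+\lambda_z)^{-1}q_z=-q_z+\lambda_zq_z-\cdots.\tag{6.1}$$
In normal position this map lies in $\mathcal N$, which forces $\lambda\in\Lambda$.

Conversely, let $\lambda\in\Lambda$ and define the quadratic map $m:U\to U$ by $q_{m(z)}=\lambda_zq_z$. Consider on $V$ the vector field
$$\eta(z+w)=\lambda w+m(z)+\lambda_zw .$$
The derivative of $\rho(z+w,z'+w')$ along $\eta\times\eta$ is $(\lambda_z+\lambda_{z'})\rho$. So for the time-one map $g$ of $\eta$, the map $g\times g$ preserves $\{\rho=0\}$. Moreover $g$ fixes $0$ and has linear part $s_\lambda$. With $\phi$ from (4.1), the series $g^{-1}\circ\phi\circ s_\lambda$ puts $s_\lambda^{-1}(F_A)$ in normal position. Theorem 5.2 now provides $A^\lambda$.

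Let $y$ be the parameter on $F_{A^\lambda}$ corresponding to $z$. By (6.1),
$$q_z=(1+\lambda_z)q_y,\qquad (1+\lambda_z)^{-1}=1-\lambda_y,\qquad \ell_y=(1-\lambda_y)\,\ell_z\circ s_\lambda .$$
By (5.2), every curve $x(t)$ in $F_A$ satisfies $\ell_z(\ddot x)=-\pi((1+z)\dot x^2)$, and likewise for $F_{A^\lambda}$. With $a=s_\lambda(u-q(y,u))$ we obtain
$$P_{A^\lambda}(y)(u,u)=(1-\lambda_y)\,\pi\big((1+z)a^2\big)=\pi\big((1+y)a^2\big)-\lambda_y\pi(a^2).$$
Setting $y=u$ gives (1.1). ∎

**Proof of Theorem 1.1(iii).** Isotopic algebras give linearly equivalent germs by 3.2 and Lemmas 6.1 and 6.2.

Conversely, let $g\in\mathrm{GL}(V)$ map the germ of $F_{A'}$ onto that of $F_A$. It preserves the tangent space $U$, so $g=s_\lambda\circ(C\oplus D)$ with $C\in\mathrm{GL}(U)$ and $D\in\mathrm{GL}(W)$. Comparing quadratic terms gives $q(Cu,Cv)=Dq(u,v)$.

Transport $A'$ along $\beta+u+w\mapsto D\beta D^{-1}+Cu+Dw$. This gives an isomorphic $q$-algebra $A''$ with $F_{A''}=s_\lambda^{-1}(F_A)$ as germs. By Lemma 6.2 we have $\lambda\in\Lambda$ and $p_{A''}=p_{A^\lambda}$. Lemma 6.1 completes the proof. ∎

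Next consider the subspace
$$\Lambda_0=\{\lambda:\lambda_u\in B\text{ for all }u\in U\}\subset\Lambda .$$

**Lemma 6.3.** *If $\lambda\in\Lambda_0$, then $A^\lambda$ is isomorphic to $A$.*

*Proof.* The map
$$\beta+u+w\mapsto\big(\beta-\lambda_u-\tfrac12\lambda_{\lambda w}\big)+(u+\lambda w)+w$$
is an isometry of $E$ that fixes $1$ and induces $s_\lambda$ on $E/B$. Transporting $A$ along its inverse gives a $q$-algebra with base $s_\lambda^{-1}(F_A)$. Now apply Lemma 6.1. ∎

Proposition 8.2 shows that $\Lambda=\Lambda_0$ for $k\le2$. This gives the first half of Theorem 1.1(iv). The second half is Example 7.5.

Write $T_A^0$ for the component of $T_A$ through the origin.

**Theorem 6.4.** (i) *A connected tube with one germ CR-equivalent to $(Q_q,0)$ is affinely equivalent to an open part of some $T_A^0$. If it is closed, it is affinely equivalent to $T_A^0$.*

(ii) *$T_A^0$ and $T_{A'}^0$ are affinely equivalent if and only if $A'$ is isotopic to $A_x$ for some $x\in F_A$.*

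(iii) *If $\Lambda=\Lambda_0$, in particular if $k\le2$, the condition in (ii) is equivalent to the following: there are an algebra isomorphism $\gamma:A'\to A$ and an element $x\in A$ with $\gamma(H)=\exp(-x)H$.*

*Proof.* Part (i) follows from Theorem 1.1(ii) and the identity theorem.

For (ii), the components of $F_A$ are closed and are translates of each other. So the two tubes are equivalent exactly when $(F_{A'},0)$ is affinely equivalent to some germ $(F_A,x)$. Now use Proposition 4.1 and Theorem 1.1(iii).

For (iii), use Lemma 6.3. Note that $\gamma(H)=\exp(-x)H$ forces $x\in B+F_A$, because $1\in H$, and that $\exp(-x)H$ depends only on $x_V$. ∎

We can now state the result in terms of Lie algebras, as in [FK2]. The map $\phi$ of (4.1) carries the translations of $T_A$ to the abelian algebra
$$\mathfrak v_A=\big\{\,y\mapsto i\big(a+(ay)_V-(ay)_B\,y\big):a\in V\big\}\subset\mathfrak{hol}(Q_q).$$
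Theorem 1.1 and (F2) give the following.

**Corollary 6.5.** *Every abelian subalgebra of $\mathfrak{hol}(Q_q,0)$ whose complexification spans $V^{\mathbb C}$ at the origin is conjugate under $\operatorname{Aut}(Q_q,0)$ to some $\mathfrak v_A$. In particular, it is conjugate to an algebra of vector fields of degree at most two. The algebras $\mathfrak v_A$ and $\mathfrak v_{A'}$ are conjugate if and only if $A$ and $A'$ are isotopic.*

**Corollary 6.6.** *Let $(T_F,0)$ and $(T_{F'},0)$ be tube realizations of non-degenerate quadrics. If $F$ and $F'$ have the same 5-jet at $0$, they coincide as germs.*

*Proof.* We may assume $F=F_A$. Then $F'$ is a $q$-graph, so $F'=s_\lambda^{-1}(F_{A'})$ for some $\lambda$ and $A'$. The derivative of its graph function lies in $\mathcal N$ up to order four. By (6.1) this gives $\lambda\in\Lambda$, so $F'$ is in normal position. In (5.2), the 5-jet of $f$ determines the 3-jet of $P$, which is all of $P$. ∎

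The number five cannot be lowered. For $\mathbb R[X]/(X^3-c)$, with $U=\mathbb RX$ and $W=\mathbb RX^2$, we have $P(z)=1+cz^3$. The 4-jet of the base does not depend on $c$, but the 5-jet does.

## 7. Some examples

**7.1. Hyperquadrics.** For $k=1$ we have $B=\mathbb R$, and $(A,\pi)$ is a commutative Frobenius algebra. Two Frobenius forms on $A$ differ by a unit. A unit is an exponential exactly when it is positive in every real residue field.

By Theorem 6.4(iii), the closed tube is therefore determined by the abstract algebra $A$ together with a sign for each local factor with residue field $\mathbb R$. If $A$ is local, the tube and the algebra determine each other. In the language of [FK2], the local factors correspond to the summands of the $D$-invariant, and their maximal ideals are the nilpotent algebras of that paper.

**7.2. Arbitrary annihilators.** Let $N\ne0$ be a finite-dimensional real commutative nilpotent algebra with $W=\operatorname{Ann}(N)\subset N^2$. Choose any complement $U$ of $W$ and put $q(u,v)=(uv)_W$. The values of $q$ span $W$. If $q_u=0$, then $uN$ is an ideal contained in $U$; it is zero because every non-zero ideal meets $W$, and hence $u=0$. So $q$ is non-degenerate.

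The form $q((uv)_U,t)$ is symmetric in $u,v,t$, so the product of $N$ is $B$-bilinear. Thus $B\oplus N$ is a $q$-algebra. It gives an algebraic tube realization of a quadric of codimension $\dim\operatorname{Ann}(N)$.

**7.3. Spheres over algebras.** Let $S$ be a finite-dimensional commutative unital real algebra, $U=W=S$ and $q(u,v)=uv$. Then $Q_q$ is the real associative quadric of [ES], and $B=S$.

A $q$-algebra is free over $S$ with basis $1,X,X^2$, where $X$ generates $U$. After shifting $X$ by an element of $S$, it takes the form
$$S[X]/(X^3+c_1X+c_0),\qquad H=S+SX .$$
Every pair $(c_1,c_0)$ occurs: take $U=SX$ and $W=S(X^2+c_1/2)$.

Proposition 8.2 gives $\Lambda=\Lambda_0$. So the germs of tube realizations correspond bijectively to the pairs $(c_1,c_0)\in S^2$, modulo $\operatorname{Aut}(S)$ and the scalings $(a^2c_1,a^3c_0)$ with $a\in S^\times$.

**7.4. Generic forms.** Suppose that $n\ge2$ and that every $q$-selfadjoint operator on $U$ is scalar. Then $k\ge2$ and $B=\mathbb R$. In any $q$-algebra we have $(au)_U=\varepsilon(a)u$ for a linear form $\varepsilon$ on $V$, and commutativity gives $\varepsilon(U)=0$.

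For $u,v\in U$ and $w\in W$,
$$\pi(uvw)=\varepsilon(w)q(u,v)=(uv)_B\,w .$$
Choosing $0\ne w\in\ker\varepsilon$ shows that $(uv)_B=0$, so $\pi(uvw)=0$ for all $w$. Also $\pi(uww')=(uw)_Bw'=(uw')_Bw$ vanishes, since $k\ge2$. Thus $P_A=q$, and the tube over the paraboloid is the only realization.

The hypothesis is Zariski open. It holds if the components of $q$ include the identity matrix, a diagonal matrix with distinct eigenvalues, and a matrix without zero entries. So it holds for generic $q$ with $3\le k\le n(n+1)/2$.

**7.5. Isotopic algebras that are not isomorphic.** Let $k\ge3$ and $m=k-1$. Put $U=\mathbb R^m\oplus\operatorname{Sym}_m(\mathbb R)$, $W=\mathbb R\oplus\mathbb R^m$ and
$$q\big((s,t),(s',t')\big)=(s^\top s',\ ts'+t's).$$
This form is non-degenerate.

Write $\beta\in B$ as $\beta(\alpha,v)=(b\alpha+\ell(v),\ \alpha v_0+Mv)$. The condition $\beta q_{(s,0)}\in\mathcal N$ for all $s$ gives $\ell=0$ and $M=b\,\mathrm{id}$, and it forces $v_0s^\top$ to be symmetric for all $s$. As $m\ge2$, we get $v_0=0$. So $B=\mathbb R$.

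For $c\in\mathbb R$ define a product on $V$ by $WV=0$ and
$$(s,t)(s',t')=\big(0,\ c\,[(s^\top s')I+ss'^\top+s's^\top]\big)+q\big((s,t),(s',t')\big).$$
The product of three elements with first components $s,s',s''$ is
$$\big(0,\ c\,[(s^\top s')s''+(s'^\top s'')s+(s''^\top s)s']\big)\in W .$$
This is symmetric in the three factors, so the product is associative. Its unital extension $A_c$ is a $q$-algebra, and $F_{A_c}$ is given by
$$\alpha+\tfrac12|s|^2=0,\qquad v+ts+\tfrac c2|s|^2s=0 .$$

The linear substitution $t\mapsto t-c\alpha I$ maps $F_{A_c}$ onto $F_{A_0}$. Hence $A_1$ and $A_0$ are isotopic. They are not isomorphic as abstract algebras, because the cube of the maximal ideal vanishes in $A_0$ but not in $A_1$.

## 8. Appendix – Associativity and isotopy

This appendix is independent of Sections 4–7.

**Theorem 8.1.** *Let $P$ be the polynomial (3.1) of an admissible product. Assume that for all $z,u,v,t\in U$:*

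(R) *$P(z)(u,v)=q(X_u(z),v)$ with $X_u(z)\in U$ independent of $v$;*

(I) *the derivative of $z\mapsto P(z)(v,t)$ in the direction $X_u(z)$ is symmetric in $u,v$.*

*Then $P=P_A$ for some $q$-algebra $A$.*

*Proof.* By admissibility there is a unique symmetric trilinear map $\Theta:V^3\to W$ that vanishes on $W^3$ and satisfies
$$\Theta(u,a,b)=q(u,a\cdot b)\qquad(u\in U,\ a,b\in V).$$
For $a,b,c,d\in V$ put
$$\Omega(a,b;c,d)=q(a\cdot b,c\cdot d)+\Theta(a,b,q(c,d))+\Theta(c,d,q(a,b)).$$
This is symmetric within each pair and under exchange of the pairs. We abbreviate $q(u,v)$ by $[uv]$.

**Step 1: the integrability condition.** Fix $z$ and write $P=P(z)$. The derivative in (I) is
$$\Theta(X_u,\check v,\check t)-\Theta(z,P(u,v),\check t)-\Theta(z,\check v,P(u,t)).$$
Put $m=\check v\cdot\check t\in U$. The first summand equals
$$P(u,m)=q(u,m)+\Theta(z,\check u,m)-\Theta(z,\check u,q(z,m)).$$
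Here
$$q(u,m)=\Theta(\check u,\check v,\check t)+\Theta([zu],\check v,\check t),\qquad q(z,m)=P(v,t)-[vt].$$
So the derivative is
$$\Omega(z,\check u;\check v,\check t)+\Theta(\check u,\check v,\check t)-\Theta(z,\check u,P(v,t))-\Theta(z,\check v,P(u,t))-\Theta(z,\check t,P(u,v)).$$
Thus (I) means
$$\Omega(z,\check u;\check v,\check t)=\Omega(z,\check v;\check u,\check t).\tag{8.1}$$
The next three steps use the parts of degree one, two and three in $z$.

**Step 2: degree one.** This part of (8.1) says that $\Omega$ is totally symmetric on $U^4$. For $a,b\in U$ define $\beta(a,b)\in\operatorname{End}(W)$ by $\beta(a,b)w=\Theta(a,b,w)$. We claim that $\beta(a,b)\in B$.

For $c,d\in U$ we have
$$\Omega(a,b;c,d)=\beta(a,b)q(c,d)+\Theta(a\cdot b,c,d)+\Theta([ab],c,d).$$
As functions of $d$, the last two terms lie in $\mathcal N$. So the class of $\beta(a,b)q_c$ modulo $\mathcal N$ is symmetric in $a,b,c$.

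By (R), the quadratic part in $z$ of $P(z)(u,d)$ lies in $\mathcal N$ as a function of $d$. This part is
$$-\Theta(z,[zu],d)-\beta(z,u)q(z,d).$$
Taking $u=z$ gives $\beta(z,z)q_z\in\mathcal N$. The claim follows by polarization.

Extend $\Theta$ symmetrically to $E^3$ by $\Theta(\beta,x,y)=\beta\langle x,y\rangle$ for $\beta\in B$. For $a,b\in U$ define
$$ab=\beta(a,b)+a\cdot b+[ab]\in E .$$
These elements span $E$ together with $H$. Directly from the definitions,
$$\Theta(ab,x,y)=\Omega(a,b;x,y)\qquad(x,y\in V).\tag{8.2}$$
In particular, $\Theta(a,bc,x)$ is symmetric in $a,b,c\in U$ for $x\in U$. The same holds for $x\in B$, where it equals $x\,\Theta(a,b,c)$.

**Step 3: degree two.** Define on $U^5$
$$\nu(a;bc;de)=\Theta(a,bc,de).$$
By (8.2) and the symmetry just noted,
$$\nu(a;bc;de)-\nu(b;ac;de)=\Omega(a,[de];b,c)-\Omega(b,[de];a,c).\tag{8.3}$$
The part of degree two of (8.1) says that
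$$\Omega(z,[uz];v,t)+\Omega(z,u;[vz],t)+\Omega(z,u;v,[tz])$$
is symmetric in $u,v$. By (8.3) and the symmetry $\nu(t;zv;uz)=\nu(t;zu;vz)$, this becomes
$$\nu(z;tv;uz)-\nu(z;tu;vz)+\nu(v;uz;tz)-\nu(u;vz;tz)=0.\tag{8.4}$$

Let $\mu$ be the total symmetrization of $\nu$, and put $\theta=\nu-\mu$. Then $\theta$ satisfies (8.4), and $\theta(z;zz;zz)=0$. Differentiating the latter identity, and putting $v=t=z$ in (8.4), we get
$$\theta(u;zz;zz)+4\theta(z;uz;zz)=0,\qquad\theta(u;zz;zz)=\theta(z;uz;zz).$$
Hence
$$\theta(u;zz;zz)=\theta(z;uz;zz)=0.\tag{8.5}$$
Differentiating (8.5) with respect to $z$ in the direction $u$ gives
$$\theta(u;uz;zz)=0,\qquad\theta(z;uu;zz)+2\theta(z;uz;uz)=0 .$$
Putting $v=z$ and $t=u$ in (8.4) then gives $2\theta(z;uz;uz)=\theta(z;uu;zz)$. Therefore
$$\theta(z;zz;uu)=\theta(z;uz;uz)=0.\tag{8.6}$$

Polarizing the first equation of (8.6), we find
$$3\theta(a;bc;de)=\big(\nu(a;bc;de)-\nu(b;ac;de)\big)+\big(\nu(a;cb;de)-\nu(c;ab;de)\big).$$
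By (8.3), the right side is a linear function of $[de]$. By the symmetry of $\theta$ in its two pairs, it is also a linear function of $[bc]$.

Moreover, $a\mapsto\nu(a;bc;de)$ lies in $\mathcal N$. By (8.5) and polarization the same is true of $\mu$, and hence of $\theta$. So there is a symmetric bilinear map $r:W\times W\to U$ with
$$\theta(a;bc;de)=q\big(a,r([bc],[de])\big).$$

Replace $w\cdot w'$ by $w\cdot w'-r(w,w')$ for $w,w'\in W$, and leave the product unchanged on $U\times V$. The new product is admissible. By the second equation of (8.6) it has the same polynomial $P$, so Steps 1 and 2 remain valid. We may thus assume that **$\nu$ is totally symmetric**.

In particular $e\mapsto\nu(a;bc;de)$ lies in $\mathcal N$. Put $x=bc$ and expand:
$$\nu(a;bc;de)=\beta(d,e)\langle a,x\rangle+\Theta(a,x,d\cdot e)+\beta(a,x_U)q(d,e)+\Theta(a,[bc],q(d,e)).$$
As functions of $e$, the first three terms lie in $\mathcal N$:

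- the first equals $\Theta(d,\langle a,x\rangle,e)$;
- the second has the form $q(y,d\cdot e)=q(d\cdot y,e)$ for some $y\in U$;
- the third lies in $\mathcal N$ by Step 2.

So the fourth term lies in $\mathcal N$ as well. This shows that $\Theta(a,x,\cdot)|_W\in B$ for all $a\in U$ and $x\in V$.

We can now define operators $L_a$ on $E$, for $a\in U$, by
$$L_a\beta=\beta a\quad(\beta\in B),\qquad L_ax=\Theta(a,x,\cdot)|_W+a\cdot x+q(a,x)\quad(x\in V).$$
They satisfy $\langle L_ax,y\rangle=\Theta(a,x,y)$ for all $x,y\in E$, so they are selfadjoint. Also $L_a1=a$ and $L_ab=ab$ for $b\in U$. The element
$$abc:=L_a(bc)$$
is symmetric in $a,b,c$, because its pairings with $H$ and with all $de$ are.

**Step 4: degree three.** For $a,b\in U$ and $x,y\in E$ put
$$\Delta(a,x;b,y)=\langle L_ax,L_by\rangle-\Theta(ab,x,y).$$
This vanishes for $x\in B$ by definition, and for $x\in U$ by the symmetry of $abc$. The same holds for $y$. So $\Delta$ depends on $x,y$ only through $x_W,y_W$. For $x,y\in W$ we have, by (8.2),
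$$\Delta(a,x;b,y)=\Omega(a,x;b,y)-\Omega(a,b;x,y).\tag{8.7}$$
With $\sigma(abc;def)=\langle abc,def\rangle$ we also have
$$\Delta(a,[cd];b,[ef])=\sigma(acd;bef)-\Theta(ab,cd,ef).\tag{8.8}$$

The part of degree three of (8.1) says that
$$\Omega(z,[uz];[vz],t)+\Omega(z,[uz];v,[tz])+\Omega(z,u;[vz],[tz])$$
is symmetric in $u,v$. Put $v=z$ and $t=u$ in this identity and use (8.7). We obtain
$$\Delta(z,[uz];u,[zz])+\Delta(z,[uz];z,[uz])-2\Delta(z,[zz];u,[uz])=0 .$$
On substituting (8.8), the three $\Theta$-terms cancel, and there remains
$$\sigma(zzu;zzu)=\sigma(zzz;zuu).\tag{8.9}$$

Let $\kappa$ be $\sigma$ minus its total symmetrization. It satisfies (8.9), and $\kappa(zzz;zzz)=0$. Differentiating twice gives
$$3\kappa(zzu;zzu)+2\kappa(zzz;zuu)=0,$$
so both terms vanish. Differentiating these two terms once more gives
$$\kappa(zzu;zuu)=0,\qquad 3\kappa(zzu;zuu)+\kappa(zzz;uuu)=0 .$$
Thus $\kappa(zzz;uuu)=0$, and so $\kappa=0$. In other words, $\sigma$ is totally symmetric.

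By (8.8), $\Delta(a,x;b,y)$ is now symmetric in $a,b$. This means that $L_aL_b=L_bL_a$.

**Step 5: the algebra.** By 3.1 the operators $L_a$ commute with $B$. Together with $B$ they generate a commutative algebra $\mathcal A$ of selfadjoint operators on $E$.

The subspace $\mathcal A1$ contains $H$ and all $ab$, so it equals $E$. If $L\in\mathcal A$ and $L1=0$, then $L=0$ by commutativity. Hence $L\mapsto L1$ is a bijection $\mathcal A\to E$. It makes $E$ a commutative associative algebra with unit $1$ and $\pi(xy)=\langle x,y\rangle$.

In this $q$-algebra $A$ we have $\pi(zxy)=\Theta(z,x,y)$ for $z\in U$. Therefore $P_A=P$. ∎

**Proposition 8.2.** *We have $\Lambda=\Lambda_0$ if $k\le2$, and also if $q_u$ is injective for some $u\in U$.*

*Proof.* Let $\lambda\in\Lambda$ and write $\lambda_uq_u=q_{m(u)}$. Then $\lambda_u^2=\lambda_{m(u)}$. Define a commutative product on $U$ by $u\star u=2m(u)+\lambda q(u,u)$. Polarization gives
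$$q(a\star b,c)=\lambda_aq(b,c)+\lambda_bq(c,a)+\lambda_cq(a,b),\tag{8.10}$$
which is symmetric in $a,b,c$.

Suppose first that $q_u$ is injective for some $u$, and hence for generic $u$. Taking $a=b=c=u$ in (8.10) gives $u\star u=3\lambda q(u,u)$. So
$$3\lambda_cq(a,b)=q(c,a\star b)=q(c\star a,b),$$
and $\lambda_c\in B$.

For $k=1$ we have $B=\operatorname{End}(W)$ and there is nothing to prove. Let $k=2$. Define $\chi:U\to\operatorname{End}(W)/B$ by $\chi(u)=\lambda_u+B$, and assume that $\chi\ne0$.

The class $D(u,v)$ of $\lambda_uq_v$ modulo $\mathcal N$ is an alternating bilinear map with radical $\ker\chi$. Hence $\chi$ has rank at least two. Moreover $D(b,a\star b)=0$, because
$$\lambda_bq(a\star b,c)=\lambda_bq(b,a\star c)=q(a\star m(b),c).$$
So $D(a\star b,c)$ is alternating in $b,c$ and symmetric in $a,b$, and therefore zero. Thus $\chi(u\star u)=0$.

Put $\varepsilon(u)=\operatorname{tr}\lambda_u$. By the Cayley–Hamilton theorem, $\chi(m(u))=\varepsilon(u)\chi(u)$. Hence
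$$\chi(\lambda q(u,u))=-2\varepsilon(u)\chi(u).\tag{8.11}$$

If $\varepsilon=0$, then also $\operatorname{tr}\lambda_u^2=\varepsilon(m(u))=0$. The operators $\lambda_u$ then form a totally isotropic subspace of $\mathfrak{sl}(W)$ for the trace form. Such a subspace has dimension at most one, a contradiction.

So $\varepsilon\ne0$. By (8.11), $\chi\lambda$ maps $W$ onto $\chi(U)$, and for dimension reasons it is bijective. Put $\kappa=(\chi\lambda)^{-1}\chi:U\to W$. Then $\kappa\lambda=\mathrm{id}$ and $q(u,u)=-2\varepsilon(u)\kappa(u)$, whence
$$\lambda_uw=-\varepsilon(u)w-\varepsilon(\lambda w)\kappa(u).$$
Taking traces gives $\varepsilon\lambda\kappa=-3\varepsilon$. Composing with $\lambda$ gives $\varepsilon\lambda=0$, and then $\varepsilon=0$. This contradiction shows that $\chi=0$, that is, $\lambda\in\Lambda_0$. ∎
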